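\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{point}[prop]{}
\newcommand{\N}{\mathbb N}
\newcommand{\gen}{\operatorname{gen}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\re}{\operatorname{re}}
\newcommand{\bs}{\boldsymbol}

\begin{document}
\title{Small one critical models of multifiltrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider an $\N^r$-indexed filtration of a simplicial complex of bounded dimension whose simplices have $N$ critical grades in total. We ask how large a free chain complex quasi-isomorphic to its chain complex has to be, counting generators and non-zero matrix entries. For even $r\geq4$ the answer is $\Theta(N^{r/2})$. For odd $r\geq3$ it is $N^{(r-1)/2}$ up to logarithmic factors. For $r=2$ it is $N$ times a bounded power of the inverse Ackermann function $\alpha(N)$. It is $\Theta(N\alpha(N))$ for graphs, so linear size is impossible. All the upper bounds are realized by one critical filtrations of simplicial complexes.
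\end{abstract}
\maketitle

\section{Introduction}
Let $F\colon\N^r\to\text{Spaces}$ be a multifiltration of a finite simplicial complex $X$ of dimension at most $d$. A simplex $\sigma$ enters $F$ at a finite set $\gen(\sigma)$ of minimal grades, and $F$ is described by $N:=\sum_\sigma|\gen(\sigma)|$ such grades. If each $\gen(\sigma)$ has one element, then $F$ is called {\bf one critical}. In that case its chain modules are free over $R[x_1,\ldots,x_r]$ and its differentials are matrices, which is the input that most algorithms of multidimensional persistence require. For a general $F$ and one chosen degree $n$, Chach\'olski, Scolamiero and Vaccarino~\cite{CSV} construct a complex $\bs A\to\bs B\to\bs C$ of free modules of rank $O(N^2)$, with matrix entries $0$ and $\pm1$, whose homology is $H_n(F,R)$.

The aim of this paper is to replace all of $F$, rather than one homology module, and to find the cost of doing so. We construct a one critical multifiltration $G$ with a natural transformation $G\to F$ that is a homotopy equivalence in every grade. The chain complex of $G$ is free, has entries $0$ and $\pm1$, and computes the homology of $F$ in all degrees and over all rings. We also bound from below the size of every free complex quasi-isomorphic to the chain complex of $F$. For fixed $r$ and $d\geq1$ the results are as follows (Theorems~\ref{thm many}, \ref{thm two} and~\ref{thm lower}):
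\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|l|l|l|}\hline
\text{parameters}&\text{simplices of }G&\text{worst case size of any free complex}\\\hline
r=2&O(N\alpha(N)^d)&\Omega(N\alpha(N))\\
r=3&O(N\log^2N)&\Omega(N\alpha(N))\\
r\geq4\text{ even}&O(N^{r/2})&\Omega(N^{r/2})\\
r\geq5\text{ odd}&O(N^{(r-1)/2}\log N)&\Omega(N^{(r-1)/2})\\\hline
\end{array}
\]
Here $\alpha$ is the inverse Ackermann function. The two columns agree for all even $r\geq4$ and for bifiltered graphs. In the other cases we have not closed the remaining gap.

The closest earlier work is by Bauer, Dey, Kerber, Russold and S\"ols~\cite{BDKRS}. For $r=2$ they compute a quasi-isomorphic free complex of size $O(N\log^2N)$ in almost linear time. They show that a complex with the fewest generators can have dense matrices, and they restore sparsity by adding shortcuts to the resolutions of individual simplices. We use this idea in Section~\ref{sec two}. Our results lower their size bound, show that it cannot be made linear, and cover any number of parameters. They concern size only: the constructions take polynomial time, which we do not optimize. In another direction, Dey and Russold~\cite{DR} extend the three term complex of~\cite{CSV} to towers over finite posets. Passing to a one critical filtration of spaces, by a mapping telescope, was proposed in~\cite{CSZ}.

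In Section~\ref{sec random} we build $G$ for any $r$ out of random orders, one for each simplex of $X$. The construction is a variation on the Scarf and Buchberger complexes of a monomial ideal~\cite{BPS,OW}. The use of randomness follows Clarkson and Shor~\cite{CS}, and the deletion argument in the count is modelled on the analysis of unions of cubes in~\cite{BSTY}. Section~\ref{sec two} treats bifiltrations by means of a higher dimensional version of the interval shortcuts of Yao~\cite{Yao} and of Alon and Schieber~\cite{AS}. Section~\ref{sec lower} contains the lower bounds. The polynomial ones are a standard computation of Betti numbers (compare~\cite{BPS}). For the bound $N\alpha(N)$ we adapt a recursion of Chazelle and Rosenberg~\cite{CR} for partial sums so that it survives arbitrary changes of basis. We also show that the quadratic rank in~\cite{CSV} is optimal when $r\geq4$. Thus with four parameters the whole of $F$ can be replaced for the worst case price of one homology module.

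\section{Notation}
\begin{point}
We fix $r\geq2$ and $d\geq1$, set $m:=\lfloor r/2\rfloor$, and assume $N\geq2$. Implied constants depend only on $r$ and $d$ unless stated otherwise. The order and the maximum in $\N^r$ are coordinatewise, and $u\ll v$ means that $u_i<v_i$ for all $i$. Simplices are non-empty. A {\bf multifiltration} of $X$ is an increasing family $F(v)$, $v\in\N^r$, of subcomplexes with union $X$. The set $\gen(\sigma)$ consists of the minimal $v$ with $\sigma\in F(v)$.
\end{point}

\begin{point}\label{point pairs}
A {\bf critical pair} is a pair $a=(\theta,v)$ with $v\in\gen(\theta)$. Its grade is $\gr(a):=v$. There are $N$ critical pairs. Let $A_\sigma$ be the set of those with $\theta\supseteq\sigma$. Then:
\begin{itemize}
\item $A_\sigma\subseteq A_\tau$ whenever $\tau\subseteq\sigma$;
\item $\sigma\in F(w)$ if and only if $\gr(a)\leq w$ for some $a$ in $A_\sigma$;
\item a critical pair lies in fewer than $2^{d+1}$ of the sets $A_\sigma$, so $\sum_\sigma|A_\sigma|=O(N)$.
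\end{itemize}
\end{point}

\begin{point}\label{point models}
A {\bf one critical model} of $F$ is a one critical multifiltration $G$ of a finite complex, with a natural transformation $G\to F$ consisting of homotopy equivalences. Let $R$ be a non-zero commutative ring. A {\bf free model} of $F$ is a bounded complex of finitely generated free $\N^r$-graded $R[x_1,\ldots,x_r]$-modules, with chosen homogeneous bases, that is quasi-isomorphic to the chain complex of $F$. Its {\bf size} is the number of basis elements plus the number of non-zero entries of the differentials. A one critical model of bounded dimension with $M$ simplices gives a free model of size $O(M)$.

Free models are bounded complexes of projectives, so any two of them are chain homotopy equivalent. The chain complex of $F$ is free over $R$, so reducing a free model modulo a maximal ideal of $R$ gives a free model over the residue field, of no larger size.
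\end{point}

\begin{point}\label{point fibre}
The homotopy type of a finite poset is that of its order complex. Order preserving maps $f\leq g$ are homotopic. We use the {\bf fibre lemma}~\cite[Proposition 1.6]{Q}: an order preserving map $f\colon P\to Q$ is a homotopy equivalence if all $f^{-1}(Q_{\leq y})$ are contractible, or if all $f^{-1}(Q_{\geq y})$ are contractible.

Let $\sd$ denote barycentric subdivision. Order the vertices of $X$. Sending a simplex to its last vertex gives natural homotopy equivalences $\sd F(w)\to F(w)$. It is therefore enough to map our models to $\sd F$.
\end{point}

\begin{point}\label{point collapse}
Let $\mathcal U$ be a family of simplices of a finite complex $K$ that is closed under passing to larger simplices. Suppose there is a vertex $b$ such that $s\cup\{b\}$ and $s\setminus\{b\}$ belong to $\mathcal U$ for every $s$ in $\mathcal U$. Removing these pairs in order of decreasing dimension collapses $K$ onto $K\setminus\mathcal U$. We say that $\mathcal U$ is {\bf collapsed along} $b$.
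\end{point}

\begin{point}
The Ackermann functions are $\Phi_0(j):=j+1$ and $\Phi_{i+1}(j):=\Phi_i^{(j+1)}(j)$, where the superscript denotes iteration. They are monotone in $i$ and $j$, and $\Phi_2(j)=2^{j+1}(j+1)-1$. We set $\alpha(n):=\min\{i\geq1\mid\Phi_i(1)\geq n\}$.
\end{point}

\section{Models built from random orders}\label{sec random}
We first break ties between grades. For each $i\leq r$, number the critical pairs from $1$ to $N$ so that the $i$-th coordinate of the grade does not decrease. This assigns to every critical pair $a$ a {\bf position} $\pi(a)\in\{1,\ldots,N\}^r$. The positions of different pairs differ in every coordinate.

A {\bf vertex} is a pair $(\sigma,a)$ with $a\in A_\sigma$, and $\sigma$ is its {\bf colour}. For a non-empty set $s$ of vertices, let $\pi(s)$ and $\gr(s)$ be the maxima of the positions and of the grades of its critical pairs. Choose a total order $<_\sigma$ on each $A_\sigma$. A vertex $(\sigma,b)$ {\bf blocks} $s$ if
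\[\pi(b)\ll\pi(s)\quad\text{and}\quad b<_\sigma a\text{ for some }(\sigma,a)\in s.\]
A vertex that blocks $s$ blocks all its supersets. Hence the unblocked sets whose colours form a chain under inclusion are the simplices of a complex $Y$. Define a one critical multifiltration of $Y$ by
\[G(w):=\{s\in Y\mid\gr(s)\leq w\}.\]

\begin{prop}\label{prop model}
For any choice of the orders, sending a vertex to its colour gives natural homotopy equivalences $G(w)\to\sd F(w)$.
\end{prop}
\begin{proof}
Let $\phi$ be a chain of simplices of $F(w)$. Let $V$ be the set of vertices with colour in $\phi$ and grade at most $w$. It is non-empty by~\ref{point pairs}. By the fibre lemma it suffices to show that the complex of unblocked subsets of $V$ is contractible. Note that any vertex blocking a subset of $V$ belongs to $V$.

For $s\subseteq V$, let $\lambda(s)$ be the vector consisting of $\pi(s)$ and, for each $\sigma$ in $\phi$, the largest $<_\sigma$-rank of a vertex of colour $\sigma$ in $s$ (zero if there is none). The function $\lambda$ is order preserving. The blockers of $s$ depend only on $\lambda(s)$, and adding or removing a blocker does not change $\lambda(s)$. Start with the full simplex on $V$ and take a maximal value of $\lambda$ among its blocked sets. The sets with this value can be collapsed along any one of their blockers (see~\ref{point collapse}). Repeating this removes exactly the blocked sets.
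\end{proof}

From now on the orders $<_\sigma$ are independent and uniformly random. Our goal is to estimate the expected number of simplices of $Y$.

In a family of distinct critical pairs, a member {\bf owns} the coordinate $k$ if its position has the largest $k$-th coordinate in the family. A {\bf frame} is a sequence of vertices
\[c=\big((\tau_1,a_1),\ldots,(\tau_q,a_q)\big),\qquad\tau_1\supseteq\cdots\supseteq\tau_q,\]
in which the $a_j$ are distinct and each of them owns a coordinate. Thus $q\leq r$. Set
\[n_j:=1+|\{b\in A_{\tau_j}\mid\pi(b)\ll\pi(c)\}|.\]
By~\ref{point pairs} we have $n_1\leq\cdots\leq n_q\leq N$. We will often use that $a_j$ determines $\tau_j$, and $\tau_j$ determines $\tau_{j+1},\ldots,\tau_q$, up to $O(1)$ possibilities.

\begin{lemma}\label{lem expectation}
The dimension of $Y$ is less than $(r+1)(d+1)$, and the expected number of its simplices is $O\big(\sum_c1/(n_2\cdots n_q)\big)$, where $c$ runs over all frames.
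\end{lemma}
\begin{proof}
Let $s$ be a simplex of $Y$. A minimal subset $c\subseteq s$ with $\pi(c)=\pi(s)$, suitably ordered, is an unblocked frame. If $(\sigma,b)\in s$, then either $b$ is one of the $a_j$, or $\pi(b)\ll\pi(c)$. In the second case $b$ is the $<_\sigma$-first element of $A_\sigma$ with this property, since $s$ is unblocked. So $c$ leaves at most $r+1$ possible vertices of each colour, which bounds the dimension.

If $(\theta,b)\in s$ has the largest colour, then $b\in A_{\tau_1}$. Hence there are $O(n_1)$ possibilities for $b$, and therefore for $\theta$. All the colours of $s$ are faces of $\theta$. Thus a given frame arises from $O(n_1)$ simplices.

Suppose the colour $\tau_j$ occurs $k$ times in $c$. If $c$ is unblocked, these $k$ pairs precede $n_j-1$ specified other pairs in $A_{\tau_j}$. This has probability $\binom{n_j+k-1}{k}^{-1}\leq k!/n_j^k$. By independence, $c$ is unblocked with probability $O(1/(n_1\cdots n_q))$.
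\end{proof}

To count frames we take them apart. Start with $S=\{1,\ldots,q\}$. An index $i$ may be {\bf deleted} from $S$ if it owns exactly one coordinate in the family $(a_j)_{j\in S}$. The remaining indices keep the coordinates they owned. A set with at most $m$ elements obtained by successive deletions is called a {\bf core}.

\begin{lemma}\label{lem cores}
Let $c$ be a frame with $q\geq2$.
\begin{enumerate}
\item There is a sequence of deletions ending in a core, in which the index $1$ either survives or is deleted last.
\item If $r$ is even, some core contains $q$. If $r$ is odd, some core contains $q-1$ or $q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Protect one index and delete others for as long as possible. The protected index then owns at least one coordinate and each other survivor at least two. If $r=2m$, at most $m$ indices survive. If $r=2m+1$, at most $m+1$ survive, and in the case of equality the protected one owns exactly one coordinate and can be deleted. This proves (1) and the even case of (2).

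For $r=2m+1$ protect both $q-1$ and $q$. At most $m-1$ other indices survive. If exactly $m-1$ do, then the two protected indices own at most three coordinates together, and one of them can be deleted.
\end{proof}

Let $q\geq2$ and let $D=(D_2,\ldots,D_q)$ be a sequence of powers of two with $1\leq D_2\leq\cdots\leq D_q\leq2N$. A {\bf $D$-frame} is a frame of length $q$ with $n_j\leq D_j$ for all $j\geq2$. Write $\Pi_D:=D_2\cdots D_q$, and let $W(D)$ be the number of $D$-frames divided by $\Pi_D$. There are $O(N)$ frames of length one. Rounding each $n_j$ up to a power of two in Lemma~\ref{lem expectation}, we get
\begin{equation}\label{eq sum}
\mathbb E|Y|=O\Big(N+\sum_DW(D)\Big).
\end{equation}
A deletion can be undone in few ways:

\begin{lemma}\label{lem recover}
Suppose that, in a $D$-frame, the index $i$ is deleted from $S\cup\{i\}$, where it owns only the coordinate $k$. Given $k$, the pairs $(a_l)_{l\in S}$, and the colour $\tau_j$ for some $j\geq\max\{i,2\}$, there are at most $D_j$ possibilities for $a_i$.
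\end{lemma}
\begin{proof}
The given data determine the set $E$ of those $b\in A_{\tau_j}$ whose position is strictly smaller than $\max_{l\in S}\pi(a_l)$ in every coordinate other than $k$. This set contains $a_i$. Any $b\in E$ with $\pi(b)_k<\pi(a_i)_k$ satisfies $\pi(b)\ll\pi(c)$, so there are fewer than $D_j$ such $b$. Hence $a_i$ is among the first $D_j$ elements of $E$ in the order of the $k$-th coordinate.
\end{proof}

\begin{lemma}\label{lem count}
Let $e:=q$ if $r$ is even and $e:=q-1$ if $r$ is odd.
\begin{enumerate}
\item For $T\geq1$, the number of $D$-frames with $|A_{\tau_j}|\leq TD_j$ for all $j\geq2$ is $O(NT^{m-1}\Pi_D)$.
\item If $e\geq2$ and $0<\delta\leq1$, the number of $D$-frames with $|A_{\tau_j}|>\delta ND_j$ for some $j\geq2$ is $O(\delta^{-r}N^m\Pi_D/D_e)$.
\end{enumerate}
\end{lemma}
\begin{proof}
There are $O(1)$ possibilities for a core $S$, the order of the deletions leading to it, and the coordinates owned by the deleted indices. We fix these data and recover the deleted pairs in the reverse order.

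(1) Use the deletions of Lemma~\ref{lem cores}(1), and let $j:=\min S$. There are $O(N)$ choices for $a_j$ together with $\tau_j,\ldots,\tau_q$. Each of the at most $m-1$ other indices $i$ in $S$ allows at most $TD_i$ choices for $a_i$. If $j>1$, then $a_1$ is the first pair to be recovered, and by Lemma~\ref{lem recover} there are at most $D_j$ choices for it. In either case $a_1$ is now known, which leaves $O(1)$ choices for all the colours. Each remaining $a_i$ is then recovered in at most $D_i$ ways, using $\tau_i$. Every factor $D_2,\ldots,D_q$ has been used exactly once.

(2) Fix $j$. Since $|A_{\tau_j}|\leq N$, we have $D_j<1/\delta$. Since $|A_{\tau_j}|>\delta N$, by~\ref{point pairs} there are $O(1/\delta)$ choices for $\tau_j,\ldots,\tau_q$. By Lemma~\ref{lem cores}(2) we may take a core that contains an index $l\geq e$. The pairs in the core can be chosen in at most $N^m$ ways. By Lemma~\ref{lem recover}, a deleted $a_i$ is recovered in at most $D_j<1/\delta$ ways if $i<j$, and in at most $D_i$ ways if $i\geq j$. There are at most $r-1$ indices of the first kind, and the factor $D_l\geq D_e$ does not occur among those of the second. The remaining colours contribute $O(1)$.
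\end{proof}

\begin{thm}\label{thm many}
The multifiltration $F$ has a one critical model of dimension $O(1)$ whose number of simplices is $O(N\log^2N)$ if $r=3$, is $O(N^{r/2})$ if $r\geq4$ is even, and is $O(N^{(r-1)/2}\log N)$ if $r\geq5$ is odd.
\end{thm}
\begin{proof}
By Proposition~\ref{prop model} it is enough to bound~\eqref{eq sum}. Lemma~\ref{lem count}(1) with $T=N$ gives $W(D)=O(N^m)$ for all $D$. If $r=3$, then $m=1$ and $q\leq3$, so there are $O(\log^2N)$ sequences $D$ and we are done.

Let $r\geq4$, so that $m\geq2$. If $e\geq2$, apply both parts of Lemma~\ref{lem count} with $\delta:=D_e^{-1/(r+1)}$ and $T:=\delta N\geq1$. This gives
\[W(D)=O\big(\delta^{m-1}N^m+\delta^{-r}N^m/D_e\big)=O\big(N^mD_e^{-1/(r+1)}\big).\]
There are at most $(k+1)^r$ sequences $D_2\leq\cdots\leq D_e=2^k$, and the series $\sum_k(k+1)^r2^{-k/(r+1)}$ converges. For even $r$ we have $e=q$, and the total is $O(N^m)$. For odd $r$ the choice of $D_q$ contributes a factor $O(\log N)$. The sequences with $q=2$ then remain. There are $O(\log N)$ of them and each contributes $O(N^m)$.
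\end{proof}

Since $Y$ has $O(N)$ vertices and bounded dimension, it can be listed in polynomial time. By Markov's inequality, random orders give at most twice the expected size with probability at least $1/2$. For $r=2$ the same count gives $O(N\log N)$, which we improve next.

\section{Models of bifiltrations}\label{sec two}
For $r=2$, the critical grades of a simplex that lie below a given grade are consecutive along its staircase. We therefore need a small complex on $\{1,\ldots,n\}$ that is contractible over every interval and in which distant points have short connections. We begin with a shallow tree.

\begin{lemma}\label{lem tree}
There is a function $p\colon\{1,\ldots,n\}\to\N$ such that $p(\ell)<\ell$, $|p^{-1}(j)|\leq j+2$ for all $j$, and every $\ell$ is sent to $0$ by at most $\alpha(n)+1$ iterations of $p$.
\end{lemma}
\begin{proof}
Grow a rooted tree of height $\alpha(n)+1$ depth first, numbering the nodes $0,1,\ldots$ as they are visited. Give the node $j$ exactly $j+2$ children, unless it has maximal depth. Let $f_i(j)$ be the first unused number after a subtree of height $i$ with root $j$ is completed. Then $f_0(j)=j+1$ and $f_{i+1}(j)=f_i^{(j+2)}(j+1)$, so $f_i\geq\Phi_i$. The tree has $f_{\alpha(n)+1}(0)>\Phi_{\alpha(n)}(1)\geq n$ nodes. Let $p$ be its parent function.
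\end{proof}

The {\bf height} $h(x)$ of $x\in\{1,\ldots,n\}$ is the exponent of $2$ in $x$. Every non-empty interval has a unique highest point. The {\bf roundings of $x$ at level $\ell$} are the nearest multiples $\lfloor x\rfloor_\ell\leq x\leq\lceil x\rceil_\ell$ of $2^\ell$. Those at level $h(x)+1$ are $x^\pm:=x\pm2^{h(x)}$. For $\Lambda\subseteq\{0,\ldots,n\}$, let $U_\Lambda(x)$ be the set of roundings of $x$ that lie in $\{1,\ldots,n\}$, taken at the levels $\ell$ such that
\[\ell=h(x)+1,\qquad\text{or}\qquad\ell\in\Lambda\setminus\{0\}\ \text{ and }\ p(\ell)\leq h(x)<\ell.\]
All these points are higher than $x$. Let $\mathcal H_\Lambda$ be the graph that joins each $x$ to the points of $U_\Lambda(x)$.

\begin{lemma}\label{lem clique}
Each $U_\Lambda(x)$ is a clique of $\mathcal H_\Lambda$. The clique complex of a connected induced subgraph of $\mathcal H_\Lambda$ is contractible.
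\end{lemma}
\begin{proof}
Let $y\neq y'$ in $U_\Lambda(x)$ come from levels $\ell\leq\ell'$. Then $y$ lies in the interval $[\lfloor x\rfloor_{\ell'},\lceil x\rceil_{\ell'}]$, of which $y'$ is an endpoint. If $y$ is the other endpoint, then one of the two has height $\ell'$ and the other is its rounding at level $\ell'+1$. Otherwise $h(x)<h(y)<\ell'$. Then $\ell'\in\Lambda$ and $p(\ell')\leq h(y)$, so $y'\in U_\Lambda(y)$.

In a connected induced subgraph with at least two vertices, the neighbours of a lowest vertex thus form a non-empty clique. Removing that vertex is a collapse and preserves connectedness. The second statement follows by induction.
\end{proof}

\begin{prop}\label{prop shortcuts}
Fix $b\geq1$, and let implied constants depend on $b$. There is a complex $H$ on $\{1,\ldots,n\}$, of dimension $O(1)$ and with $O(n)$ simplices, such that:
\begin{enumerate}
\item the full subcomplex of $H$ on any non-empty interval is contractible;
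\item to each non-empty set $s$ of at most $b$ points one can assign a contractible subcomplex $\Gamma(s)\subseteq H$, with $O(\alpha(n))$ simplices and with vertices in $[\min s,\max s]$, so that $s\subseteq s'$ implies $\Gamma(s)\subseteq\Gamma(s')$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $t$ be a clique of $\mathcal H_{\{0,\ldots,n\}}$ and $x$ its lowest vertex. Set $t^\circ:=t\setminus\{x^+\}$ if $\max t>x^+$, and $t^\circ:=t\setminus\{x^-\}$ otherwise. Let $M:=2b^2+3$, and let $H$ consist of the cliques with $|t^\circ|\leq M$. It contains all cliques with at most $M$ vertices and none with more than $M+1$, so it is a complex. At most $n/2^j$ points have height $j$, and by Lemma~\ref{lem tree} each has $O((j+1)^2)$ higher neighbours. Hence $H$ has $O(n\sum_j(j+1)^{2M}2^{-j})=O(n)$ simplices.

(1) Remove the points of an interval $J$ in order of increasing height, until only the highest one is left. When it is the turn of $x$, the remaining simplices containing $x$ are those whose lowest vertex is $x$. Collapse those with $\max t>x^+$ along $x^+$, and then those with $\min t<x^-$ along $x^-$. The simplices containing $x$ are now the subsets of $\{x^-,x,x^+\}\cap J$ that contain $x$. As $J$ has a point higher than $x$, it contains $x^-$ or $x^+$, and one more collapse removes $x$.

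(2) For $a\leq a'$ in $s$, take the largest height $\ell$ in $[a,a']$ and its orbit $\ell,p(\ell),\ldots,0$. Let $\Lambda$ be the union of these at most $b^2$ orbits. Let $V$ be the set of roundings of points of $s$, at levels in $\Lambda$, that lie in $[\min s,\max s]$. Define $\Gamma(s)$ as the clique complex of the subgraph of $\mathcal H_\Lambda$ induced on $V$. It grows with $s$. An orbit contains at most one $\ell$ with $p(\ell)\leq h(x)<\ell$, so $|U_\Lambda(x)|\leq M-1$. Hence $\Gamma(s)\subseteq H$, and $\Gamma(s)$ has $O(|V|)=O(\alpha(n))$ simplices.

By Lemma~\ref{lem clique} it remains to check connectedness. Let $y=\lceil a\rceil_\ell\in V$, with $a\in s$ and $0<\ell\in\Lambda$. Then $x:=\lceil a\rceil_{p(\ell)}$ lies in $V$, and $y=\lceil x\rceil_\ell$ is equal to $x$ or belongs to $U_\Lambda(x)$. By induction $y$ is connected to $a$. The same holds for downward roundings. Finally, for $a<a'$ in $s$, the highest point of $[a,a']$, of height $\ell$ say, equals both $\lceil a\rceil_\ell$ and $\lfloor a'\rfloor_\ell$.
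\end{proof}

Let $B\subset\N$ be finite and non-empty. A {\bf $B$-poset} is a finite poset $P$ in which each $x$ is labelled by an interval $[x]\subset\N$ with endpoints in $B$, so that $y\leq x$ implies $[y]\subseteq[x]$. For an interval $J$ set $P_J:=\{x\mid[x]\subseteq J\}$. We call $P$ {\bf filled} if $P_J$ is contractible whenever $J$ meets $B$, and {\bf $b$-bounded} if $|P_{\leq x}|\leq b$ for all $x$.

\begin{prop}\label{prop filling}
Every $b$-bounded $B$-poset $L$ is a lower set of a filled $B$-poset $K$ that is $O(1)$-bounded and has $O(|B|+|L|\alpha(|B|))$ elements. The constants depend only on $b$.
\end{prop}
\begin{proof}
Apply Proposition~\ref{prop shortcuts} to the ordered set $B$, for subsets of size at most $2b$. Regard $H$ as the poset of its simplices, with $[t]:=[\min t,\max t]$. For $x\in L$, let $s_x$ be the set of endpoints of the intervals $[y]$ with $y\leq x$. Let
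\[E:=\{(x,t)\in L\times H\mid t\in\Gamma(s_x)\},\qquad[(x,t)]:=[x],\]
with the product order. Define $K:=L\sqcup H\sqcup E$, where in addition $(x,t)$ lies above all $y\leq x$ and all $t'\subseteq t$. This is a $B$-poset of the required size and boundedness.

Let $J$ meet $B$. The order complex of $K_J$ is the union of those of $L_J\cup E_J$ and $H_J\cup E_J$, which intersect in that of $E_J$. The two projections deform these posets onto $L_J$ and $H_J$. The projection $E_J\to L_J$ is a homotopy equivalence by the fibre lemma, since $(y,t)\mapsto(x,t)$ deforms the preimage of $L_{\leq x}$ onto a copy of $\Gamma(s_x)$. So the inclusion $E_J\subseteq L_J\cup E_J$ is a homotopy equivalence. It follows that $K_J\simeq H_J\cup E_J\simeq H_J$, which is contractible.
\end{proof}

\begin{thm}\label{thm two}
If $r=2$, then $F$ has a one critical model of dimension $O(1)$ with $O(N\alpha(N)^d)$ simplices.
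\end{thm}
\begin{proof}
Let $B_\sigma$ be the set of first coordinates of the grades of the pairs in $A_\sigma$. By descending induction on the dimension of $\sigma$, let $K_\sigma$ be the filled $B_\sigma$-poset obtained by applying Proposition~\ref{prop filling} to $\bigcup_{\theta\supsetneq\sigma}K_\theta$. We use new elements at each step, so that all the $K_\sigma$ are lower sets of one $O(1)$-bounded poset. Put $M_j:=\sum_{\dim\sigma\geq j}|K_\sigma|$. A simplex has $O(1)$ faces, so $M_d=O(N)$ and $M_j=O(N+\alpha(N)M_{j+1})$. Hence
\[P:=\{(\sigma,x)\mid\sigma\in X,\ x\in K_\sigma\},\]
with the product order, has $O(N\alpha(N)^d)$ elements. Each has $O(1)$ elements below it, so the order complex of $P$ has the required size and dimension.

If $[x]=[i,j]$, give $(\sigma,x)$ the grade $(j,\min\{k\mid\sigma\in F(i,k)\})$. This is defined because $i\in B_\sigma$, and it is order preserving. Let $P(w)$ consist of the elements of grade at most $w$, and let $G(w)$ be its order complex. Then $G$ is one critical. The element $(\sigma,x)$ lies in $P(w)$ exactly when $[x]$ is contained in the interval
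\[J_\sigma:=\{i\leq w_1\mid\sigma\in F(i,w_2)\}.\]
This interval is empty if $\sigma\notin F(w)$, and it meets $B_\sigma$ otherwise. So $P(w)$ projects to the poset of simplices of $F(w)$. The map $(\theta,x)\mapsto(\sigma,x)$ deforms the preimage of $\{\theta\mid\theta\supseteq\sigma\}$ onto a copy of the contractible poset $(K_\sigma)_{J_\sigma}$. By the fibre lemma, $G(w)\to\sd F(w)$ is a homotopy equivalence.
\end{proof}

\section{Lower bounds}\label{sec lower}
By~\ref{point models} we may assume that $R$ is a field. Our main task is to show that bifiltrations need not have free models of linear size. We first reduce this to a statement about directed graphs.

A {\bf word} is a finite sequence of distinct letters, each of which is a point, an opening bracket or a closing bracket. The brackets come in pairs, the opening one first, and different pairs may cross. The letters from an opening bracket to its partner, inclusive, form a {\bf segment}. A segment $J$ {\bf sees} a point $x\in J$ if no segment properly contained in $J$ contains $x$. A {\bf network} for the word is a finite directed graph whose nodes include the points and the segments, and in which the set $\re(u)$ of points reachable from a node $u$ satisfies
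\[\re(x)=\{x\}\ \text{ for points }x,\qquad\{x\mid J\text{ sees }x\}\subseteq\re(J)\subseteq J\ \text{ for segments }J.\]

Identify the letters of a word with $1,\ldots,\ell$, and put $g_i:=(i,\ell-i)$ for $0\leq i\leq\ell$. The {\bf star} of the word is the following bifiltered tree. Its centre has the critical grades $g_0,\ldots,g_\ell$. For each segment $J=[i,j]$ there is a leaf of grade $0$, joined to the centre by an edge with the critical grades $g_{i-1}$ and $g_j$.

\begin{prop}\label{prop network}
If the star of a word has a free model with $M$ non-zero entries, then the word has a network with at most $M$ arcs.
\end{prop}
\begin{proof}
For an interval of letters set $\gamma[i,j]:=\max\{g_{i-1},g_j\}$, and write $\gamma(i):=\gamma[i,i]$. Then $\gamma(J)\leq\gamma(J')$ if and only if $J\subseteq J'$. Consider the free complex $\bs P$ with basis elements $z_i$ of grade $g_i$ for $0\leq i\leq\ell$, elements $y_i$ of grade $\gamma(i)$ for $1\leq i\leq\ell$, and, for each segment $J=[i,j]$, elements $o_J$, $e_J^-$, $e_J^+$, $\xi_J$ of grades $0$, $g_{i-1}$, $g_j$, $\gamma(J)$. The $z_i$ and $o_J$ have degree $0$, and
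\begin{gather*}
\partial y_i=z_i-z_{i-1},\qquad\partial e_J^-=z_{i-1}-o_J,\qquad\partial e_J^+=z_j-o_J,\\
\partial\xi_J=e_J^+-e_J^--(y_i+\cdots+y_j).
\end{gather*}
The evident map from $\bs P$ to the chain complex of the star resolves the monomial ideal of each simplex. Filtering by skeleta shows that $\bs P$ is a free model.

For a box $Q=\{v\mid u\leq v\leq w\}$ and a free model $\bs C$, let $\bs C^Q$ be the complex of vector spaces obtained by keeping only the rows and columns with grade in $Q$. It is the quotient of $\bs C(w)$ by the images of the $\bs C(v)$ with $v\leq w$ and $v\not\geq u$. This is an additive functor of $\bs C$, so $\bs C^Q$ and $\bs P^Q$ are homotopy equivalent by~\ref{point models}.

Given $\bs C$, take grades as nodes, and draw an arc from $v$ to $v'$ if some non-zero entry has column grade $v$ and row grade $v'\neq v$. Identify points and segments with their values under $\gamma$. Grades decrease along arcs, so $\re(x)=\{x\}$ and $\re(J)\subseteq J$.

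Suppose that $J$ sees $x$. Let $Q$ be the box with corners $u:=\gamma(x)$ and $w:=\gamma(J)$. The only basis elements of $\bs P$ with grade in $Q$ are $y_x$ and $\xi_J$. Therefore $\bs C^Q$ is acyclic, $\bs C^{\{v\}}$ is acyclic for $v\in Q\setminus\{u,w\}$, and $\bs C^{\{w\}}$ is not acyclic. Let $C'\subseteq\bs C^Q$ be the subcomplex spanned by the basis elements whose grade is reachable from $w$. If $u$ were not reachable, the kernel of the surjection $C'\to\bs C^{\{w\}}$ would have a filtration with acyclic quotients $\bs C^{\{v\}}$. The surjection would then be a quasi-isomorphism. This is impossible, as it factors through the acyclic complex $\bs C^Q$. Hence $x\in\re(J)$.
\end{proof}

We now define words $\omega(t,k)$ for $t,k\geq0$, by a double recursion of the kind used in~\cite{CR}. The word $\omega(t,k)$ has $n(t,k)$ distinguished points, called {\bf starts}. Each start is immediately preceded by $k$ opening brackets, and there are no other opening brackets.
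\begin{itemize}
\item If $t=0$ or $k=0$, take four consecutive copies of $(_1\cdots(_k\;x\;)_1\cdots)_k$. The four points are the starts.
\item Otherwise put $n_0:=n(t,k-1)$ and take $\omega(t-1,n_0)$, whose letters we call {\bf outer}. In front of each of its starts, replace the run of $n_0$ opening brackets by an {\bf inner} copy of $\omega(t,k-1)$, and reinsert the $i$-th bracket of the run immediately before the $i$-th start of this copy. The starts of the new word are those of the inner copies.
\end{itemize}
In the second case $n(t,k)=n_0\,n(t-1,n_0)$.

\begin{lemma}\label{lem arcs}
Every network for $\omega(t,k)$ has at least $tk\,n(t,k)$ arcs.
\end{lemma}
\begin{proof}
We prove by induction both this and the claim that each segment sees its first point. Both are clear if $t=0$ or $k=0$. Otherwise, note that the outer letters keep their order, that an inner segment contains no outer point, and that an outer segment contains one. Hence an inner segment sees the same points as before, and an outer segment sees the same outer points as before. In particular it sees at least one. An outer segment also sees its new first point, because every other segment containing that point opens earlier. This proves the claim.

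Write $n:=n(t,k)$ and consider three disjoint classes of arcs $u\to v$ of a network.

First, take the arcs for which $\re(v)$ contains an outer point. They form a network for $\omega(t-1,n_0)$, so there are at least $(t-1)n$ of them.

Second, take the arcs for which $\re(u)$ is non-empty and contained in a single inner copy. For each copy these arcs form a network, so there are at least $t(k-1)n$ in total.

Third, take the arcs for which $\re(u)$ contains an outer point and $\re(v)$ does not. Each start $x$ is the first point of an outer segment $J$, which reaches both $x$ and an outer point. A path from $J$ to $x$ thus contains an arc of this class, and for this arc $x$ is the first point of $\re(u)$. So there are at least $n$ such arcs.

The three bounds add up to $tkn$.
\end{proof}

\begin{lemma}\label{lem length}
The word $\omega(t,1)$ has at most $4n(t,1)$ letters, and $n(t,1)\leq\Phi_{2t+3}(1)$.
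\end{lemma}
\begin{proof}
We have $n(t,k)\geq4$ always, and hence $n_0\geq4^k\geq2^{k+1}$ in the recursive step. By induction $\omega(t,k)$ has at most $(2-2^{-k})n(t,k)$ points, since $2-2^{1-k}+2/n_0\leq2-2^{-k}$. For $k=1$ there are $2n(t,1)$ brackets. This gives the first statement.

We show that $n(t,k)\leq\Phi_{2t+2}(k+1)$ by induction on $t$, the case $t=0$ being clear. For $t\geq1$ we have $\Phi_{2t}(y)\geq y^2$, and so for $x\geq2$
\[x\,n(t-1,x)\leq\Phi_{2t}(x+1)^2\leq\Phi_{2t}^{(3)}(x)\leq\Phi_{2t+1}(x).\]
Thus $n(t,k)\leq\Phi_{2t+1}^{(k)}(4)\leq\Phi_{2t+1}^{(k+2)}(k+1)=\Phi_{2t+2}(k+1)$. Finally, $\Phi_{2t+2}(2)\leq\Phi_{2t+3}(1)$.
\end{proof}

\begin{thm}\label{thm lower}
Let $r\geq2$ and let $N$ be large.
\begin{enumerate}
\item There is a multifiltration of a tree, with at most $N$ critical pairs, all of whose free models have $\Omega(N\alpha(N))$ non-zero entries.
\item There is a multifiltration of a point, with at most $N$ critical pairs, all of whose free models have $\Omega(N^{\lfloor r/2\rfloor})$ basis elements.
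\end{enumerate}
\end{thm}
\begin{proof}
(1) Let $t$ be the largest number with $\Phi_{2t+4}(1)\leq N$, so that $2t+6\geq\alpha(N)$. Put $n:=n(t,1)$. By Lemma~\ref{lem length}, $N\geq\Phi_{2t+3}(n)\geq\Phi_2(n)\geq20n$. Concatenate $\lfloor N/(20n)\rfloor$ copies of $\omega(t,1)$. The resulting word has at most $N/5$ letters, so its star has at most $N$ critical pairs. In a network for this word, the arcs $u\to v$ with $\re(u)$ non-empty and contained in a given copy form a network for that copy. By Lemma~\ref{lem arcs} there are at least $tn\lfloor N/(20n)\rfloor\geq tN/40$ arcs. Proposition~\ref{prop network} now settles the case $r=2$. For $r>2$, let the filtration be constant in the other coordinates. Restricting a free model to the grades where these coordinates vanish gives a free model of the star.

(2) Filter a point so that its chain complex is the ideal
\[\bs I:=(x_1,x_2)^k+\cdots+(x_{2m-1},x_{2m})^k,\qquad k:=\lfloor N/m\rfloor-1.\]
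The minimal resolution of $R[x_1,\ldots,x_r]/\bs I$ is a tensor product of $m$ resolutions with ranks $1,k+1,k$, so its last term has rank $k^m$. A free model has at least $\dim\operatorname{Tor}_*(\bs I,R)\geq k^m$ basis elements.
\end{proof}

A three term complex as in~\cite{CSV} need not be part of a free model, so Theorem~\ref{thm lower} does not apply to it. Indeed, for $r\leq3$ its rank can be made linear by keeping only a minimal set of relations of each monomial ideal (see~\cite[Chapter 3]{MS}). For $r\geq4$ no such saving is possible, even for $H_0$ of a filtered point with $N=2k+2$:

\begin{prop}
Let $r\geq4$. If $\bs A\to\bs B\to\bs C$ is a complex of free $\N^r$-graded modules with homology $\bs I=(x_1,x_2)^k+(x_3,x_4)^k$, then $\bs A$ has rank at least $k^2$.
\end{prop}
\begin{proof}
Let $1\leq i,j\leq k$. We show that $\bs A$ has a basis element whose grade has first coordinate $i$ and third coordinate $j$. Put $v:=(i,k-i,j,k-j,0,\ldots,0)$. Let $u$ and $u'$ be obtained from $v$ by lowering the first, respectively the third, coordinate by one, and let $w:=\min\{u,u'\}$. Then $x^u$ and $x^{u'}$ belong to $\bs I$, while $\bs I(w)=0$. We regard the structure maps of free modules as inclusions.

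If there is no such basis element, then $\bs A(v)=\bs A(u)+\bs A(u')$. Let $z\in\bs B(u)$ and $z'\in\bs B(u')$ be cycles representing $x^u$ and $x^{u'}$. They are homologous in grade $v$, so $z-\partial a=z'-\partial a'$ for some $a\in\bs A(u)$ and $a'\in\bs A(u')$. This element lies in $\bs B(u)\cap\bs B(u')=\bs B(w)$, and it is a cycle there because $\bs C$ is free. Its class in $\bs I(w)=0$ maps to $x^u\neq0$, a contradiction.
\end{proof}

Two questions remain. We do not know whether the logarithms in Theorem~\ref{thm many} can be removed for odd $r$, nor whether the exponent $d$ in Theorem~\ref{thm two} can be lowered to $1$ when $d\geq2$.

\begin{thebibliography}{99}
\bibitem{AS} N.~Alon and B.~Schieber, \emph{Optimal preprocessing for answering on-line product queries}, Technical Report 71/87, Tel Aviv University, 1987.
\bibitem{BDKRS} U.~Bauer, T.~K.~Dey, M.~Kerber, F.~Russold and M.~S\"ols, \emph{Fast free resolutions of bifiltered chain complexes}, arXiv:2512.08652.
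\bibitem{BPS} D.~Bayer, I.~Peeva and B.~Sturmfels, \emph{Monomial resolutions}, Math. Res. Lett. 5 (1998), 31--46.
\bibitem{BSTY} J.-D.~Boissonnat, M.~Sharir, B.~Tagansky and M.~Yvinec, \emph{Voronoi diagrams in higher dimensions under certain polyhedral distance functions}, Discrete Comput. Geom. 19 (1998), 485--519.
\bibitem{CSZ} G.~Carlsson, G.~Singh and A.~Zomorodian, \emph{Computing multidimensional persistence}, J. Comput. Geom. 1 (2010), 72--100.
\bibitem{CSV} W.~Chach\'olski, M.~Scolamiero and F.~Vaccarino, \emph{Combinatorial presentation of multidimensional persistent homology}, arXiv:1409.7936.
\bibitem{CR} B.~Chazelle and B.~Rosenberg, \emph{The complexity of computing partial sums off-line}, Internat. J. Comput. Geom. Appl. 1 (1991), 33--45.
\bibitem{CS} K.~L.~Clarkson and P.~W.~Shor, \emph{Applications of random sampling in computational geometry, II}, Discrete Comput. Geom. 4 (1989), 387--421.
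\bibitem{DR} T.~K.~Dey and F.~Russold, \emph{Computing projective implicit representations from poset towers}, arXiv:2505.08755.
\bibitem{MS} E.~Miller and B.~Sturmfels, \emph{Combinatorial Commutative Algebra}, Springer, 2005.
\bibitem{OW} A.~Olteanu and V.~Welker, \emph{The Buchberger resolution}, arXiv:1409.2041.
\bibitem{Q} D.~Quillen, \emph{Homotopy properties of the poset of nontrivial $p$-subgroups of a group}, Adv. Math. 28 (1978), 101--128.
\bibitem{Yao} A.~C.~Yao, \emph{Space-time tradeoff for answering range queries}, Proc. 14th ACM STOC (1982), 128--136.
\end{thebibliography}
\end{document}
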